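\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ts}{\theta_\star}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{The memory cost of one-pass Bayesian learning:\\ Matching upper and lower bounds}
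\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent theory shows that certain one-pass algorithms reproduce the full posterior when the sample size $n$ is much larger than the square of the dimension $p$. It does not say whether this restriction belongs to the algorithms or to the one-pass setting itself. We settle the question for logistic regression. For every integer $k\ge2$ and every budget of $S$ bits with $p^k\ll S\ll\min(p^{k+1},np)$, the smallest total variation error attainable by any one-pass algorithm is $\min\{1,\,p^k/\sqrt{S^{k-1}n}\}$, up to logarithmic factors. The lower bound holds for Gaussian covariates, a correctly specified model and unlimited computation. The upper bound is attained by an explicit recursion for an unknown sub-Gaussian design. It follows that for $p\ll n\ll p^2$ the memory needed to recover the posterior is $\min(np,p^4/n)$, and that tracking the posterior at all times takes $p^{5/2}$ bits, again up to logarithms. In particular, every finite-precision Gaussian filter is asymptotically singular to the posterior in this range of $n$. We also show that nearly quadratic memory suffices with two passes when $n\gg p^{3/2}$ and the design law is known, and with one pass for most coordinate marginals when $n\gg p$.
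\end{abstract}

\section{Introduction}

Bayes' rule is sequential, but outside conjugate models the exact posterior can be carried forward only by retaining the data. Practical online methods therefore replace it after each observation by a compact summary, usually a mean vector and a precision matrix. Assumed density filtering \citep{opper}, streaming variational Bayes \citep{broderick}, variational continual learning \citep{nguyen} and the recursive variational Gaussian approximation \citep{lambert} all work by such repeated compression. The basic theoretical question is how much of the posterior survives.

\citet{lcc} proved that sequential variational updates approximate the full posterior in total variation when the mini-batches are large. \citet{lckc} then treated the one-pass regime, in which observations are processed singly and never revisited. For a warm-started Gaussian recursion they obtained an online Bernstein--von Mises (BvM) theorem with error $p/\sqrt n$, up to logarithms and smoothness constants that may depend on $p$. They observed that guarantees for one-pass procedures demand much more of the dimension than guarantees for batch procedures, and conjectured that this gap can be reduced.

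These results are upper bounds for particular recursions, so they cannot tell how much of the gap is unavoidable. The answer must depend on memory, because an algorithm that stores its input loses nothing. We therefore ask: \emph{how close to the full posterior can any one-pass algorithm come if it retains $S$ bits?}

We answer this for logistic regression, the model in which both papers verify their assumptions. In this introduction, rates and the symbol $\ll$ ignore powers of $\log n$. For each integer $k\ge2$, the optimal total variation error is the smaller of $1$ and
\begin{equation}\label{eq:eps}
\epsilon_k(S,n)=\frac{p^k}{\sqrt{S^{k-1}\,n}}
\qquad\text{when}\qquad p^k\ll S\ll p^{k+1}\wedge np .
\end{equation}
Thus the error decreases polynomially between consecutive integer powers of $p$, and drops abruptly when $S$ crosses one of them. The case $k=2$ gives the memory needed for the error to vanish:
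\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
\hline
sample size & $p\ll n\le p^{3/2}$ & $p^{3/2}\le n\ll p^2$ & $n\gg p^2$\\
memory & $np$ & $p^4/n$ & at most $p^2$\\
\hline
\end{tabular}
\end{center}
Up to $n=p^{3/2}$, no method does essentially better than storing the whole data set. Beyond that point the requirement decreases with $n$, and it reaches the size of a covariance matrix only at $n=p^2$. So the condition $n\gg p^2$ cannot be removed by any choice of Gaussian update, bias correction or initialization that uses quadratic memory. With $p^{5/2}$ bits, on the other hand, one pass reproduces the posterior at every sample size, and no smaller power of $p$ does so.

The upper bound comes from a simple change in the role of the warm-start sample. We keep it, and use it to estimate the higher-order terms that a Taylor expansion of the later log-likelihoods discards. The lower bound is the main contribution. It rests on the fact that early observations must be compressed before the algorithm knows where the final posterior will concentrate. We show that their score at that future location depends on so many independent features of the covariates that a short message cannot predict it.

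Section~\ref{sec:alg} defines the computational model and the algorithm. Section~\ref{sec:theory} states the results and relates them to earlier work, and Section~\ref{sec:conclusion} discusses their scope. The appendices contain an outline of the argument and all proofs.

\subsection{Setup and notations}

The pairs $(X_t,Y_t)\in\bbR^p\times\{0,1\}$ are i.i.d., with $\bbP(Y_t=1\mid X_t)=b'(X_t^\top\ts)$ and $b(z)=\log(1+e^z)$. Every derivative of $b$ of order at least one is bounded, and $0<b''\le1/4$. Write $[t]=\{1,\dots,t\}$ and let $\bD_{s:t}$ denote observations $s,\dots,t$. For the prior $\Pi_0=N(\theta_0,\bm\Omega_0^{-1})$, put
\[
\ell_s(\theta)=b(X_s^\top\theta)-Y_sX_s^\top\theta,\qquad
L_J=\sum_{s\in J}\ell_s,\qquad
U_t(\theta)=L_{[t]}(\theta)+\tfrac12\|\bm\Omega_0^{1/2}(\theta-\theta_0)\|^2 .
\]
The full posterior is $\pi_t=\Pi(\cdot\mid\bD_{1:t})\propto e^{-U_t}$, and we use the same symbol for its density.

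The Euclidean and operator norms are both written $\|\cdot\|$, and $\|\cdot\|_{\rm F}$ is the Frobenius norm. We write $d_V(P,Q)=\sup_E|P(E)-Q(E)|$ for total variation, $d_W$ for the quadratic Wasserstein distance and $\KL$ for the Kullback--Leibler divergence. An integer $k\ge2$ is fixed throughout, and $\cT_af$ is the Taylor polynomial of $f$ of degree $k$ at the point $a$. The horizon is $N\ge p$, and
\[
\Lambda=\log N .
\]
In statements about a single sample size $n$, we take $N=n$.

\section{Bayesian online learning with bounded memory}\label{sec:alg}

\subsection{The one-pass framework}

A \emph{one-pass algorithm with $S$ bits} has a state $\sigma_t$ in a set with at most $2^S$ elements. It evolves and reports according to
\[
\sigma_t=F_t(\sigma_{t-1},X_t,Y_t,\omega),\qquad Q_t=G_t(\sigma_t,\omega).
\]
Here $\sigma_0$ is fixed, $\omega$ is a random seed independent of the data and of $\ts$, and $Q_t$ is a probability measure on $\bbR^p$. The maps $F_t$ and $G_t$ are arbitrary measurable maps. The seed and the working space within an update are free, running time is unrestricted, and $Q_t$ need not belong to a parametric family.

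Memory has to be counted in bits, since a single exact real number can encode the entire sample. A Gaussian filter whose entries are stored to $O(\log N)$ binary digits has $S=O(p^2\log N)$. A stored mini-batch or warm-start sample of size $m$ adds $O(mp\log N)$ bits.

\subsection{A one-pass algorithm with a retained sample}

The algorithm has two parameters, the degree $k$ and a sample size $m$. Let $n_j=2^jm$ and $I_j=\{n_j+1,\dots,2n_j\}$ for $j\ge0$. For $t>m$, let $j(t)$ be the index of the block containing $t$.

\medskip\noindent\textbf{(Alg)}
\begin{enumerate}
\item \emph{Warm start.} For $t\le2m$, store the observations and report their posterior as $\Pi_t$. Keep these observations afterwards, and put $\bar\ell=m^{-1}L_{[m]}$.
\item \emph{Expansion points.} Let $a_1=\argmin L_{I_0}$. At the end of block $I_j$, $j\ge1$, set
\[
a_{j+1}=a_j-\{\nabla^2L_{I_j}(a_j)\}^{-1}\nabla L_{I_j}(a_j).
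\]
The two sums are accumulated during the block. An undefined point is set to $0$.
\item \emph{Online update.} Starting from $\Psi_{2m}=0$, update the polynomial
\[
\Psi_t=\Psi_{t-1}+\cT_{a_{j(t)}}(\ell_t-\bar\ell),\qquad t>2m .
\]
\item \emph{Output.} For $t>2m$, report $\Pi_t\propto e^{-\widetilde U_t}\mathbf 1_{B_t}$, where
\[
\widetilde U_t=U_{2m}+(t-2m)\bar\ell+\Psi_t,\qquad
B_t=\big\{\theta:\|\theta-a_{j(t)}\|\le\Lambda\sqrt{p/t}\big\}.
\]
\end{enumerate}
Every stored number is truncated to $[-N^A,N^A]$ and rounded to a multiple of $N^{-A}$, where $A$ is a large integer depending only on $k$. The state then occupies $O((mp+p^k)\Lambda)$ bits. Since $\cT_{a_j}\bar\ell$ is computed once per block, the online phase costs $O(p^k)$ arithmetic operations per observation on average.

In effect, each later loss $\ell_t$ contributes its own first $k$ derivatives and borrows all higher ones from the retained sample. The construction does not use the law of the covariates.

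\section{Theoretical results}\label{sec:theory}

\subsection{The optimal tradeoff between memory and accuracy}

\subsubsection{Assumptions}

Fix $K\ge2$. We impose one condition on the prior and one on the design.
\begin{itemize}
\item[\textbf{(A0)}] $\|\theta_0\|\le K$ and $K^{-1}\bI_p\preceq\bm\Omega_0\preceq Kp\,\bI_p$.
\item[\textbf{(A1)}] $\bbE X_1X_1^\top\succeq K^{-1}\bI_p$, and $\bbE\exp\{(u^\top X_1)^2/K^2\}\le2$ for every unit vector $u$.
\end{itemize}
Condition (A0) covers both $N(0,\bI_p)$ and $N(0,p^{-1}\bI_p)$. Condition (A1) allows an intercept, and it holds for $X_1\sim N(0,\bI_p)$ in every dimension.

\subsubsection{Main results}

Recall $\epsilon_k$ from \eqref{eq:eps}.

\begin{theorem}[Upper bound]\label{thm:upper}
Assume (A0), (A1) and $\|\ts\|\le K$. Let $N\ge N_0(k,K)$ and $S\ge p^k\Lambda^7$. Then (Alg) with $m=\lfloor S/(p\Lambda^2)\rfloor$ uses at most $S$ bits. With probability at least $1-1/N$, simultaneously for all $t\le N$,
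\begin{align*}
d_V(\Pi_t,\pi_t)&\le1/N &&\text{if }t\le2m,\\
d_V(\Pi_t,\pi_t)\vee\sqrt t\,d_W(\Pi_t,\pi_t)&\le\Lambda^{2k+1}\epsilon_k(S,t)&&\text{if }t>2m .
\end{align*}
\end{theorem}

The next theorem shows that no algorithm does better, apart from the logarithms.

\begin{theorem}[Lower bound]\label{thm:lower}
Assume (A0), let $X_t\sim N(0,\bI_p)$, and draw $\ts\sim N(0,p^{-1}\bI_p)$ independently of the covariates. Let $\gamma\in(0,1)$ and $p\ge p_0(k,K,\gamma)$, and suppose that
\begin{equation}\label{eq:range}
p^k\Lambda^3\le S\le\frac{p^{k+1}\wedge np}{\Lambda^{k+5}} .
\end{equation}
Then every one-pass algorithm with $S$ bits satisfies
\[
\bbP\Big(d_V(Q_n,\pi_n)\ge\big\{\Lambda^{-2k}\epsilon_k(S,n)\big\}\wedge(1-\gamma)\Big)\ge1-\gamma .
\]
For each algorithm, the same inequality holds at some fixed $\ts$ with $\|\ts\|\le2$.
\end{theorem}

When $\Pi_0=N(0,p^{-1}\bI_p)$, the data in Theorem~\ref{thm:lower} come from the prior predictive distribution, which the algorithm may know exactly. The obstruction therefore concerns typical data in a fully specified Bayesian model. The proof uses the memory constraint at a single time, so it also applies to any scheme that compresses a suitable initial segment of the data offline and keeps all the rest.

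In the following corollary, the positive statements are in the setting of Theorem~\ref{thm:upper} with $k=2$ and hold with probability at least $1-1/N$. The negative statements are in the setting of Theorem~\ref{thm:lower} with $p\to\infty$.

\begin{corollary}[Memory thresholds]\label{cor:thresholds}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{A given sample size.} Let $p\Lambda^{11}\le n\le p^2/\Lambda^{11}$ and $S_\star=np\wedge(p^4/n)$. With $S_\star\Lambda^{11}$ bits, $d_V(\Pi_n,\pi_n)\le\Lambda^{-1/2}$. Every algorithm with $S_\star/\Lambda^8$ bits has $d_V(Q_n,\pi_n)\to1$ in probability.
\item[(ii)] \emph{All sample sizes.} With $p^{5/2}\Lambda^7$ bits, $\max_{t\le N}d_V(\Pi_t,\pi_t)\le1/\Lambda$. Every algorithm with $p^{5/2}/\log^9p$ bits has $d_V(Q_n,\pi_n)\to1$ in probability at $n=\lceil p^{3/2}\rceil$.
\item[(iii)] \emph{Quadratic memory.} Let $\Lambda^{11}\le p\wedge(n/p)$ and fix $\gamma\in(0,1)$. Every algorithm with $p^2\Lambda^4$ bits has $d_V(Q_n,\pi_n)\ge(\Lambda^{-6}p/\sqrt n)\wedge(1-\gamma)$ with probability tending to one.
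\end{enumerate}
\end{corollary}

Part (ii) needs no relation between $t$ and $p$, and it does not assume that the posterior is close to normal. Every BvM theorem for the batch posterior in this setting therefore transfers to $\Pi_t$ with no further condition on the dimension.

\subsection{What quadratic memory can achieve}

Two further results locate the source of the difficulty. First, the posterior is not hard to describe in the range $p^{3/2}\ll n\ll p^2$. It is hard to describe after seeing the data only once.

\begin{proposition}[Two passes]\label{prop:two}
Assume (A0), (A1) and $\|\ts\|\le K$, and suppose that the law of $X_1$ is known. If $n\ge p\Lambda^5\vee N_0(K)$, there is an algorithm with $p^2\Lambda^6$ bits that reads the data twice and whose output $Q$ satisfies $d_V(Q,\pi_n)\le\Lambda^3p^{3/2}/n$ with probability at least $1-1/n$.
\end{proposition}

For example, with Gaussian covariates and $n=p^{7/4}$, two passes need about $p^2$ bits and one pass needs about $p^{9/4}$.

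Second, the obstruction concerns the joint law. Most coordinatewise credible intervals can be reproduced in one pass as soon as $t\gg p$.

\begin{corollary}[Marginals]\label{cor:marginals}
In Theorem~\ref{thm:upper}, take $k=2$ and $S=p^2\Lambda^{10}$. With probability at least $1-1/N$, for all $t\le N$,
\[
\frac1p\sum_{i=1}^p\sup_{z\in\bbR}\big|\Pi_t(\theta_i\le z)-\pi_t(\theta_i\le z)\big|\le C(K)\Big(\frac pt\Big)^{1/3}.
\]
\end{corollary}

\subsection{Comparison with existing analyses}

The closest work is \citet{lckc}. Their verification for logistic regression assumes $\|x_s\|\le K_{\max}$ and a Gram matrix with smallest eigenvalue at least $K_{\min}t$. Taking traces gives $p\le K_{\max}^2/K_{\min}$, so these constants cannot stay fixed as the dimension grows. The constants in Theorem~\ref{thm:upper} do not depend on $p$. Corollary~\ref{cor:thresholds}(iii) applies to finite-precision implementations of their recursion, including a warm start of length $O(p\log p)$. It shows that the order $p/\sqrt n$ in their bound cannot be improved by more than logarithms. Similarly, part (i) shows that when $p^{3/2}\ll n\ll p^2$, the procedure of \citet{lcc} needs mini-batches of size at least about $p^3/n$. \citet{ohn} converts Wasserstein bounds between approximate and exact posteriors into regret bounds. The threshold $p^2\ll n$ also appears in the batch BvM theorem of \citet{katsevich}, where it concerns a specific normal approximation. Our lower bound allows arbitrary output distributions.

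The ingredients of (Alg) have precedents. Polynomial summaries of a stream were proposed by \citet{huggins}, who use a fixed expansion and prove Wasserstein bounds. Combining low-order derivatives of the full sample with higher-order derivatives of a subsample is the surrogate likelihood idea of \citet{jordan}. It is closely related to Taylor control variates for subsampled MCMC \citep{bardenet,quiroz}. What we add is a sequential version with moving expansion points, and an analysis that is sharp in $p$, $n$ and $S$.

Earlier space lower bounds concern different tasks. \citet{munteanu} and \citet{dexter} study relative-error approximation of the logistic loss on worst-case inputs, and \citet{dagan} prove quadratic bounds for linear prediction on specially constructed data. \citet{campbell} bounds the posterior error of weighted subsamples, which form a restricted class of summaries. The bounds of \citet{raz}, \citet{sharan} and \citet{brown} concern learning a parameter or a predictor. In our problem $\ts$ can be estimated at a nearly optimal rate with nearly quadratic memory, so a lower bound cannot come from hardness of estimation. We know of no earlier matching bounds on the memory needed to approximate a nonconjugate posterior in growing dimension.

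\section{Conclusion}\label{sec:conclusion}

In logistic regression, the gap between one-pass and batch Bayesian inference is determined by memory. With quadratic memory, the full posterior is recoverable only from $n\approx p^2$ onward. With about $p^{5/2}$ bits the gap disappears, and \eqref{eq:eps} gives the optimal accuracy in between and beyond.

Our bounds match only up to powers of $\log n$, and they do not resolve the polylogarithmic windows around $S=p^k$ and $S=np$. The lower bound uses the independence of orthogonal components of a Gaussian covariate. Other designs, and models with unbounded derivatives such as Poisson regression, would need additional arguments.

\begin{thebibliography}{99}\small
\bibitem[Altschuler and Chewi(2024)]{altschuler} Altschuler, J. M. and Chewi, S. (2024). Shifted composition II: shift Harnack inequalities and curvature upper bounds. arXiv:2401.00071.
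\bibitem[Bakry and \'Emery(1985)]{bakry} Bakry, D. and \'Emery, M. (1985). Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}, 177--206.
\bibitem[Bardenet et al.(2017)]{bardenet} Bardenet, R., Doucet, A. and Holmes, C. (2017). On Markov chain Monte Carlo methods for tall data. \emph{J. Mach. Learn. Res.} 18(47).
\bibitem[Bobkov and Ledoux(2000)]{bobkov} Bobkov, S. G. and Ledoux, M. (2000). From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 1028--1052.
\bibitem[Broderick et al.(2013)]{broderick} Broderick, T., Boyd, N., Wibisono, A., Wilson, A. C. and Jordan, M. I. (2013). Streaming variational Bayes. \emph{NeurIPS}.
\bibitem[Brown et al.(2022)]{brown} Brown, G., Bun, M. and Smith, A. (2022). Strong memory lower bounds for learning natural models. \emph{COLT}.
\bibitem[Campbell(2024)]{campbell} Campbell, T. (2024). General bounds on the quality of Bayesian coresets. \emph{NeurIPS}.
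\bibitem[Dagan et al.(2019)]{dagan} Dagan, Y., Kur, G. and Shamir, O. (2019). Space lower bounds for linear prediction in the streaming model. \emph{COLT}.
\bibitem[Dexter et al.(2024)]{dexter} Dexter, G., Drineas, P. and Khanna, R. (2024). The space complexity of approximating logistic loss. arXiv:2412.02639.
\bibitem[Huggins et al.(2017)]{huggins} Huggins, J. H., Adams, R. P. and Broderick, T. (2017). PASS-GLM: polynomial approximate sufficient statistics for scalable Bayesian GLM inference. \emph{NeurIPS}.
\bibitem[Jordan et al.(2019)]{jordan} Jordan, M. I., Lee, J. D. and Yang, Y. (2019). Communication-efficient distributed statistical inference. \emph{J. Amer. Statist. Assoc.} 114, 668--681.
\bibitem[Katsevich(2023)]{katsevich} Katsevich, A. (2023). Improved dimension dependence in the Bernstein von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.
\bibitem[Lambert et al.(2022)]{lambert} Lambert, M., Bonnabel, S. and Bach, F. (2022). The recursive variational Gaussian approximation (R-VGA). \emph{Stat. Comput.} 32.
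\bibitem[Lee et al.(2026a)]{lcc} Lee, J., Choi, J. and Chae, M. (2026a). Online Bernstein--von Mises theorem. \emph{J. Mach. Learn. Res.} 27(49), 1--124.
\bibitem[Lee et al.(2026b)]{lckc} Lee, J., Choi, J., Kim, D. and Chae, M. (2026b). Bayesian online learning in the one-pass regime: Frequentist validity and uncertainty quantification. arXiv:2604.27442.
\bibitem[Munteanu et al.(2018)]{munteanu} Munteanu, A., Schwiegelshohn, C., Sohler, C. and Woodruff, D. P. (2018). On coresets for logistic regression. \emph{NeurIPS}.
\bibitem[Nguyen et al.(2018)]{nguyen} Nguyen, C. V., Li, Y., Bui, T. D. and Turner, R. E. (2018). Variational continual learning. \emph{ICLR}.
\bibitem[Ohn(2026)]{ohn} Ohn, I. (2026). Fast rates in Bayesian online learning with approximate posteriors. arXiv:2608.25706.
\bibitem[Opper(1998)]{opper} Opper, M. (1998). A Bayesian approach to on-line learning. In \emph{On-line Learning in Neural Networks}. Cambridge University Press.
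\bibitem[Otto and Villani(2000)]{otto} Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 361--400.
\bibitem[Quiroz et al.(2019)]{quiroz} Quiroz, M., Kohn, R., Villani, M. and Tran, M.-N. (2019). Speeding up MCMC by efficient data subsampling. \emph{J. Amer. Statist. Assoc.} 114, 831--843.
\bibitem[Raz(2016)]{raz} Raz, R. (2016). Fast learning requires good memory: a time-space lower bound for parity learning. \emph{FOCS}.
\bibitem[Sharan et al.(2019)]{sharan} Sharan, V., Sidford, A. and Valiant, G. (2019). Memory-sample tradeoffs for linear regression with small error. \emph{STOC}.
\bibitem[Talagrand(1996)]{talagrand} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 587--600.
\bibitem[Vershynin(2018)]{vershynin} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
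\bibitem[Villani(2009)]{villani} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\end{thebibliography}

\appendix

\section{Intuition and strategy of the proof}

This section is informal. The posterior $\pi_n$ has width $n^{-1/2}$ in each direction. An error of norm $g$ in the gradient of its potential therefore causes a total variation error of about $g/\sqrt n$.

With $S$ bits one can store about $m=S/p$ observations and, if $S\gg p^k$, a polynomial of degree $k$. At time $m$ the parameter is known only to within $\sqrt{p/m}$. The gradient of the Taylor remainder of one observation is then a multiple of $X_s$ with coefficient of order $(p/m)^{k/2}$. The mean of these remainders can be estimated from the retained sample. The fluctuations of $m$ of them add up to
\begin{equation}\label{eq:g}
g=\sqrt{mp}\,(p/m)^{k/2}=\sqrt n\,\epsilon_k(mp,n).
\end{equation}
Later blocks contribute no more, since their expansion points are more accurate. This is the upper bound.

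For the lower bound we must show that no encoding retains these fluctuations. We take $\ts$ to vanish on about half of the coordinates, and let $\bV$ collect those coordinates of the first $m$ covariates. The corresponding part of the early score at $\ts$ is $\bV^\top w$, where $w\in\bbR^m$ is the vector of residuals. The matrix $\bV$ is Gaussian and independent of $w$, and at time $m$ the algorithm is still uncertain about $w$. The part of this uncertainty that has degree less than $k$ in $\ts$ lies in at most $p^{k-1}$ directions. The part of degree $k$ is spread over order $m$ directions, provided $m\le p^k$. A message with far fewer than $mp$ bits says little about $\bV$ in most of those directions. We can therefore resample $\bV$ without changing the state of the algorithm, while moving the score by about $g$. The two data sets have different posteriors and receive the same output.

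\section{Proofs for Section \ref{sec:theory}}

Positive constants $c,C$ may change from line to line. A statement holds \emph{with overwhelming probability} (w.o.p.) if, for each $D>0$, it has probability at least $1-N^{-D}$ for suitable constants and all sufficiently large $N$, both depending only on $(k,K,D)$. This notion is preserved by union bounds over polynomially many events, and we use it for only finitely many values of $D$.

By (A1), if $u$ is independent of $X_s$, then $\bbP(|X_s^\top u|>z\|u\|)\le2e^{-z^2/K^2}$. Hence w.o.p.
\begin{equation}\label{eq:tails}
|X_s^\top u|\le C\sqrt\Lambda\,\|u\|,\qquad \max_{s\le N}\|X_s\|\le C\sqrt{p\Lambda}\le N .
\end{equation}
We write $\Theta_1=\{\theta:\|\theta\|\le K+1\}$ and $R_{J,a}=L_J-\cT_aL_J$. Lemma~\ref{lem:local} shows that $\pi_t$ concentrates on the convex set
\begin{equation}\label{eq:G}
\cG_t=\Big\{\theta:\ \|\theta-\ts\|\le C\sqrt{p\Lambda/t},\quad\max_{s\le t}|X_s^\top(\theta-\ts)|\le C\Lambda\sqrt{p/t}\Big\}.
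\end{equation}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For large $N$ we have $m\ge p^{k-1}\Lambda^4$, $mp\ge S/(2\Lambda^2)$ and $C(mp+p^k)\Lambda\le S$. The last inequality gives the memory claim. Steps 1--4 treat exact arithmetic, and Step 5 treats rounding. All inequalities below hold w.o.p.

\medskip\noindent\textbf{Step 1: expansion points.}
Put $r_j=\sqrt{p\Lambda/n_j}$. We show that
\begin{equation}\label{eq:anchors}
\|a_j-\ts\|\le Cr_j\qquad\text{for all }j\ge1\text{ with }n_j\le N .
\end{equation}
By Lemma~\ref{lem:local}(a), the convex function $L_{I_0}$ exceeds $L_{I_0}(\ts)$ on the sphere of radius $Cr_1$ around $\ts$. This proves the case $j=1$.

Suppose that $\delta=a_j-\ts$ has norm at most one. Taylor's theorem gives
\[
a_{j+1}-\ts=\{\nabla^2L_{I_j}(a_j)\}^{-1}\Big\{\sum_{s\in I_j}e_sX_s-\nabla L_{I_j}(\ts)\Big\},\qquad|e_s|\le C(X_s^\top\delta)^2 .
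\]
The point $a_j$ is independent of block $I_j$, so $|e_s|\le C\Lambda\|\delta\|^2$ by \eqref{eq:tails}. Moreover, $\|\sum e_sX_s\|^2\le\|\sum X_sX_s^\top\|\sum e_s^2$. Lemma~\ref{lem:local}(a) now yields
\begin{equation}\label{eq:newton}
\|a_{j+1}-\ts\|\le C_1r_j+C_1\Lambda\|a_j-\ts\|^2 .
\end{equation}
Enlarge $C_1$ so that $\|a_1-\ts\|\le2C_1r_1$. Since $\Lambda r_j\le\Lambda^{-1/2}$ and $r_j=\sqrt2\,r_{j+1}$, induction gives $\|a_j-\ts\|\le2C_1r_j$ for large $N$.

\medskip\noindent\textbf{Step 2: gradient error.}
Fix $2m<t\le N$ and let $J_j=I_j\cap[t]$. By construction,
\[
U_t-\widetilde U_t=\sum_{j=1}^{j(t)}f_j,\qquad f_j=R_{J_j,a_j}-\frac{|J_j|}{m}R_{[m],a_j}.
\]
By \eqref{eq:anchors} and $n_{j(t)}\ge t/2$, we have $\cG_t\subset B_t\subset\Theta_1$.

The point $a_j$ depends only on blocks $I_0,\dots,I_{j-1}$, so it is independent of the covariates indexed by $[m]\cup I_j$. Hence \eqref{eq:tails}, \eqref{eq:G} and \eqref{eq:anchors} imply
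\[
|X_s^\top(\theta-a_j)|\le h_j:=C\Lambda\sqrt{p/n_j}\qquad\text{for }\theta\in\cG_t,\ s\in[m]\cup J_j .
\]
Apply Lemma~\ref{lem:remainder} to $J_j$ and to $[m]$, conditionally on $a_j$. The centering terms cancel in $f_j$. With $g=\sqrt{mp}\,(p/m)^{k/2}$, we obtain on $\cG_t$
\[
\|\nabla f_j\|\le Ch_j^k\Big(\sqrt{n_jp\Lambda}+n_j\sqrt{p\Lambda/m}\Big)
\le C\Lambda^{k+1/2}\sqrt{p/m}\;n_j(p/n_j)^{k/2}\le C\Lambda^{k+1/2}g .
\]
The last inequality uses $k\ge2$ and $n_j\ge m$. There are at most $C\Lambda$ blocks, so
\begin{equation}\label{eq:graderr}
\sup_{\cG_t}\|\nabla(U_t-\widetilde U_t)\|\le C\Lambda^{k+3/2}g .
\end{equation}
On all of $B_t$, \eqref{eq:tails} and \eqref{eq:psi} give the crude bound $CN^{k+2}$ for the same gradient.

\medskip\noindent\textbf{Step 3: curvature.}
We claim that $\|\nabla^2f_j\|\le Cn_j/\Lambda$ on $B_t$.

If $k=2$, then $\nabla^2R_{J,a}(\theta)=\nabla^2L_J(\theta)-\nabla^2L_J(a)$. Lemma~\ref{lem:uniform} with $\phi(x,z)=b''(z)$ gives $\|\nabla^2f_j\|\le Cn_j\sqrt{p\Lambda/m}$, which suffices.

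If $k\ge3$, then $m\ge p^2\Lambda^4$. For $\theta\in B_t$ we thus have
\[
|X_s^\top(\theta-a_j)|\le C\sqrt{p\Lambda}\cdot\Lambda\sqrt{p/m}\le C\Lambda^{-1/2}.
\]
The claim follows from \eqref{eq:psi} and the Gram matrix bound in Lemma~\ref{lem:local}(a), applied to $I_j$ and $[m]$.

Since $\sum_{j\le j(t)}n_j\le2t$ and $\nabla^2U_t\succeq ct\,\bI_p$ on $\Theta_1$, we conclude that $\nabla^2\widetilde U_t\succeq ct\,\bI_p$ on $B_t$.

\medskip\noindent\textbf{Step 4: distances.}
Let $P=\pi_t(\cdot\mid B_t)$. Lemma~\ref{lem:local}(b) gives $P(\cG_t^c)\le2N^{-10k}$. By Steps 2 and 3 and Lemma~\ref{lem:lsi},
\[
d_V(P,\Pi_t)^2\vee t\,d_W(P,\Pi_t)^2\le\frac Ct\Big(\Lambda^{2k+3}g^2+N^{2k+4-10k}\Big).
\]
Couple $\pi_t$ and $P$ by resampling only when the draw from $\pi_t$ falls outside $B_t$. Lemma~\ref{lem:local}(b) then shows that $d_V(P,\pi_t)$ and $d_W(P,\pi_t)^2$ are at most $CN^{-10k}$. Since $g\ge N^{-k/2}$, all these negative powers of $N$ are negligible. Therefore
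\[
d_V(\pi_t,\Pi_t)\vee\sqrt t\,d_W(\pi_t,\Pi_t)\le C\Lambda^{k+3/2}\epsilon_k(mp,t)\le C\Lambda^{2k+1/2}\epsilon_k(S,t).
\]
A union bound over $t$ gives the assertion for $t>2m$.

\medskip\noindent\textbf{Step 5: rounding.}
Under \eqref{eq:tails}, and while the expansion points stay in $\Theta_1$, all stored numbers are at most $N^{C_k}$, where $C_k$ depends only on $k$. So no truncation occurs if $A>C_k$. Each running sum has at most $N$ terms, and the derivatives of $b$ are bounded. After enlarging $C_k$, rounding therefore changes the running sums, and the gradients and Hessians of the stored losses on $\Theta_1$, by at most $N^{C_k-A}$.

The rounded version of $L_{I_0}$ is still convex, so the argument for $a_1$ is unchanged. The inverted Hessians are bounded below, so for large $A$ rounding adds at most $1/N$ to \eqref{eq:newton}. Thus \eqref{eq:anchors} holds for the computed points, and these still depend only on earlier blocks. Define $\widetilde U_t$ with the computed points. For large $A$, the computed potential differs from $\widetilde U_t$ by a function whose gradient and Hessian on $\Theta_1$ are at most $N^{-10k}$. Steps 2--4 are unaffected.

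Finally, let $t\le2m$ and let $\check U_t$ be the potential of the rounded data. It satisfies $\nabla^2\check U_t\succeq K^{-1}\bI_p$ and $\|\nabla(U_t-\check U_t)(\theta)\|\le N^{3-A}(1+\|\theta\|)$ on $\bbR^p$. Integration by parts gives $\int\langle\theta-\theta_0,\nabla U_t\rangle\,\rmd\pi_t=p$. Together with $\|\nabla L_{[t]}\|\le N^2$ and (A0), this implies $\int\|\theta\|^2\rmd\pi_t\le CN^4$. Lemma~\ref{lem:lsi} yields $d_V(\Pi_t,\pi_t)\le CN^{5-A}\le1/N$.
\end{proof}

\subsection{Lower bound}

It suffices to argue along an arbitrary sequence of problems and algorithms that satisfy the assumptions of Theorem~\ref{thm:lower}, with $p\to\infty$. Limits and the symbols $O_P,o_P$ refer to this sequence. Set
\[
m=\lceil S\Lambda/p\rceil,\qquad\tau^2=\frac1{m\Lambda},\qquad\rho=\tau\sqrt p,\qquad q=\lfloor p/2\rfloor,\qquad q'=p-1-q .
\]
By \eqref{eq:range},
\begin{equation}\label{eq:mrange}
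p^{k-1}\Lambda^4\le m\le p^k\wedge\frac{n}{\Lambda^{k+3}},\qquad S\le\frac{mp}\Lambda,\qquad\rho\to0 .
\end{equation}

\paragraph*{Reduction to a local problem.}
Let $Z\sim N(0,\bI_q)$, $\chi\sim\chi^2_p$ and a uniformly distributed orthogonal matrix $\mathbf O$ be independent. Put $\alpha=\{(\chi/p-\tau^2q)\vee0\}^{1/2}$ and $\vartheta=\mathbf O(\alpha,\tau Z,0_{q'})$. The law of $\vartheta$ is rotation invariant. With probability tending to one, $\alpha\in[1/2,3/2]$ and
\[
p\|\vartheta\|^2=\chi+\rho^2(\|Z\|^2-q).
\]
The density of $\chi$ is unimodal and bounded by $Cp^{-1/2}$. Shifting it by $z$ therefore changes its law by at most $C|z|/\sqrt p$ in total variation. Since $\bbE|\|Z\|^2-q|\le\sqrt{2q}$, the law of $\vartheta$ is within $C\rho^2+o(1)=o(1)$ of $N(0,p^{-1}\bI_p)$.

We may thus replace $\ts$ by $\vartheta$ and condition on $(\mathbf O,\alpha,\omega)$. A rotation preserves both (A0) and the design law. So it is enough to treat a deterministic algorithm and
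\[
\ts=a+(0,\tau Z,0),\qquad a=(\alpha,0,0),\qquad\alpha\in[1/2,3/2]\text{ nonrandom}.
\]
With probability tending to one, $\|Z\|^2\le p$ and $\|\ts\|\le2$.

For $i\le m$, split $X_i=(\xi_i,u_i,v_i)\in\bbR\times\bbR^q\times\bbR^{q'}$. Let $W=(\xi_i,u_i,Y_i)_{i\le m}$, and let $\bV$ be the $m\times q'$ matrix with rows $v_i^\top$. The responses do not involve the $v_i$. Hence
\begin{equation}\label{eq:indep}
\bV\text{ has i.i.d. }N(0,1)\text{ entries and is independent of }(Z,W,\bD_{m+1:n}).
\end{equation}
Define the residual vector $w\in\bbR^m$ by $w_i=b'(\alpha\xi_i+\tau u_i^\top Z)-Y_i$. The next lemma says that, outside a subspace determined by $W$, this vector is large and has no dominant direction.

\begin{lemma}\label{lem:spread}
There is a $W$-measurable orthogonal projection $\bP$ on $\bbR^m$ such that $w_\perp=(\bI_m-\bP)w$ satisfies
\[
\big\|\bbE[w_\perp w_\perp^\top\mid W]\big\|=O_P(\sqrt\Lambda\,\rho^{2k}),\qquad\bbP\big(\|w_\perp\|^2\ge cm\rho^{2k}\big)\to1 .
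\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the projection.}
Let $\hat u_i=u_i/\|u_i\|$, and let $H_k$ be the Hermite polynomial of degree $k$, normalized to have variance one under $N(0,1)$. Expand $b'$ to order $k$ around $\alpha\xi_i$, and write $z^k$ as $\sqrt{k!}\,H_k(z)$ plus terms of lower degree. This gives
\[
w=w^{\rm low}(Z)+\zeta(Z)+e,\qquad\zeta_i(z)=\kappa_iH_k(\hat u_i^\top z),\qquad
\kappa_i=\frac{(\tau\|u_i\|)^k}{\sqrt{k!}}\,b^{(k+1)}(\alpha\xi_i).
\]
Here $|e_i|\le C|\tau u_i^\top Z|^{k+1}$, and $w^{\rm low}$ is a polynomial of degree at most $k-1$ whose coefficients are $W$-measurable vectors in $\bbR^m$. It has at most $(q+1)^{k-1}\le p^{k-1}$ coefficients. Since $Z$ is independent of the covariates,
\begin{equation}\label{eq:moments}
\bbE\|\zeta(Z)\|^2\le Cm\rho^{2k},\qquad\bbE\|e\|^2\le Cm\rho^{2k+2}.
\end{equation}

Let $\bm\Sigma=\bbE[(\zeta(Z)+e)(\zeta(Z)+e)^\top\mid W]$ and $r=\lceil m/\sqrt\Lambda\rceil$. Let $\bP$ project onto the span of the coefficients of $w^{\rm low}$ and the $r$ leading eigenvectors of $\bm\Sigma$. Its rank is at most $2r$ by \eqref{eq:mrange}, and $w_\perp=(\bI_m-\bP)(\zeta(Z)+e)$. Consequently $\|\bbE[w_\perp w_\perp^\top\mid W]\|\le\tr(\bm\Sigma)/r$, and \eqref{eq:moments} proves the first assertion.

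For the second assertion we use $\|w_\perp\|\ge\|\zeta(Z)\|-\|\bP\zeta(Z)\|-\|e\|$. The last term is $o_P(\sqrt m\rho^k)$ by \eqref{eq:moments}.

\medskip\noindent\textbf{Step 2: $\zeta(Z)$ is large.}
Choose $z_0$ such that $|H_k(z)|\ge1$ for $|z|\ge z_0$. Condition on $Z$ with $\|Z\|^2\ge q/2$. Consider the event
\[
q/2\le\|u_i\|^2\le2q,\qquad|u_i^\top Z|\ge2z_0\|Z\|,\qquad|b^{(k+1)}(\alpha\xi_i)|\ge c .
\]
The function $b^{(k+1)}$ is continuous and not identically zero. For small $c$, the probability of this event is therefore bounded away from zero, uniformly in $\alpha$. On the event, $|\zeta_i(Z)|\ge c'\rho^k$. These events are conditionally independent over $i$, so $\|\zeta(Z)\|^2\ge cm\rho^{2k}$ with probability tending to one.

\medskip\noindent\textbf{Step 3: decoupling $Z$ from $\bP$.}
The projection depends on $Z$ through the responses. The divergence between Bernoulli laws with natural parameters $\eta+z$ and $\eta$ is at most $z^2/8$. Comparing with the responses generated at $a$, we bound the mutual information of $Z$ and $W$ by
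\[
\bbE\,\KL\big(\mathrm{Law}(Z\mid W)\,\|\,N(0,\bI_q)\big)\le\frac18\sum_{i\le m}\bbE(\tau u_i^\top Z)^2=\frac q{8\Lambda}.
\]
Apply the transport inequality of Lemma~\ref{lem:lsi} conditionally on $W$. It provides $Z'\sim N(0,\bI_q)$, independent of $W$, with $\bbE\|Z-Z'\|^2\le q/\Lambda$.

Put $z_i=\hat u_i^\top Z$ and $z_i'=\hat u_i^\top Z'$; each is standard normal. With probability tending to one, all $\|u_i\|^2$ lie in $[q/2,2q]$ and $\|\sum_iu_iu_i^\top\|\le Cm$. In that case $\max_i|\kappa_i|\le C\rho^k$ and
\[
\sum_i(z_i-z_i')^2\le\frac{Cm}q\|Z-Z'\|^2=O_P(m/\Lambda).
\]
Also, $|H_k(z)-H_k(z')|^2\le C|z-z'|(1+|z|+|z'|)^{2k-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:decouple}
\|\zeta(Z)-\zeta(Z')\|^2=O_P\big(m\rho^{2k}/\sqrt\Lambda\big).
\end{equation}

\medskip\noindent\textbf{Step 4: $\bP\zeta(Z')$ is small.}
By the covariance formula for Hermite polynomials, $\bm\Gamma=\bbE[\zeta(Z')\zeta(Z')^\top\mid W]$ has entries $\kappa_i\kappa_j(\hat u_i^\top\hat u_j)^k$. For $i\ne j$ we have $\bbE(\hat u_i^\top\hat u_j)^{2k}\le Cp^{-k}$. Since $m\le p^k$, the off-diagonal part $\bm\Gamma^{\rm off}$ satisfies $\|\bm\Gamma^{\rm off}\|_{\rm F}=O_P(\sqrt m\rho^{2k})$. Hence
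\[
\bbE\big[\|\bP\zeta(Z')\|^2\mid W\big]=\tr(\bP\bm\Gamma)\le2r\max_i\kappa_i^2+\sqrt{2r}\,\|\bm\Gamma^{\rm off}\|_{\rm F}=o_P(m\rho^{2k}).
\]
Together with \eqref{eq:decouple}, this gives $\|\bP\zeta(Z)\|=o_P(\sqrt m\rho^k)$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Step 1: a second data set with the same state.}
Let the message $M$ consist of the state $\sigma_m$ and all partial derivatives of $L_{[m]}$ at $a$ of orders $1,\dots,k$. The derivatives are truncated to $[-n^{3k},n^{3k}]$ and rounded to multiples of $n^{-3k}$. Then $M$ is a function of $(W,\bV)$, and it has at most $S+Cp^k\Lambda\le2S$ bits.

Let $\cH=\sigma(W,\bP\bV,M)$ and $\bV_\perp=(\bI_m-\bP)\bV$. Given $(W,\bP\bV)$, the matrix $\bV_\perp$ has the standard Gaussian law $\nu_0$ on the space $\{\bA:\bP\bA=0\}$. Its law $\nu$ given $\cH$ is $\nu_0$ conditioned on the value of $M$. The expectation of $\KL(\nu\|\nu_0)$ given $(W,\bP\bV)$ is thus the conditional entropy of $M$, which is at most $2S$.

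Given $\cH$, use fresh randomness to draw $(\bA,\bG)$ from an optimal coupling of $\nu$ and $\nu_0$. Lemma~\ref{lem:lsi} gives
\begin{equation}\label{eq:coupling}
\bbE\big[\|\bA-\bG\|_{\rm F}^2\mid W\big]\le4S .
\end{equation}
Put $\bV'=\bP\bV+\bA$ and $\cH^+=\sigma(\cH,Z,\bD_{m+1:n})$. The construction and \eqref{eq:indep} imply the following.
\begin{enumerate}
\item[(a)] Given $\cH^+$, the matrices $\bV$ and $\bV'$ are i.i.d. They produce the same message almost surely.
\item[(b)] Given $(W,Z)$, the matrices $\bV_\perp$ and $\bG$ are independent with law $\nu_0$.
\item[(c)] Given $W$, the pair $(\bA,\bG)$ is independent of $Z$.
\end{enumerate}
Form a second data set by replacing $\bV$ with $\bV'$, and mark its quantities with primes. By (a), it has the same joint law with $Z$ as the original data. The algorithm gives the same output $Q_n$ on both, and $Q_n$ is $\cH^+$-measurable.

\medskip\noindent\textbf{Step 2: the scores differ at $\ts$.}
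Let $f=U_n-U_n'=L_{[m]}-L_{[m]}'$. Since $X_i^\top\ts=X_i'^\top\ts$, the first $1+q$ coordinates of $\nabla f(\ts)$ vanish. The remaining ones are
\[
(\bV-\bV')^\top w=(\bV_\perp-\bG)^\top w_\perp+(\bG-\bA)^\top w_\perp .
\]
By (b), the first term has law $N(0,2\|w_\perp\|^2\bI_{q'})$ given $(W,Z)$. By (c), \eqref{eq:coupling}, Lemma~\ref{lem:spread} and \eqref{eq:mrange},
\[
\bbE\big[\|(\bG-\bA)^\top w_\perp\|^2\mid W\big]\le4S\,\big\|\bbE[w_\perp w_\perp^\top\mid W]\big\|=O_P\big(mp\rho^{2k}/\sqrt\Lambda\big).
\]
The second assertion of Lemma~\ref{lem:spread} now shows that, with probability tending to one,
\begin{equation}\label{eq:gap}
\|\nabla f(\ts)\|\ge2\Delta,\qquad\Delta:=c\sqrt{mp}\,\rho^k=c\,\Lambda^{-k/2}\sqrt n\,\epsilon_k(mp,n).
\end{equation}

\medskip\noindent\textbf{Step 3: the difference persists where the posteriors overlap.}
The statements in this step hold with probability tending to one. Apply Lemma~\ref{lem:local} to both data sets, conditionally on $Z$, and let $E=\cG_n\cap\cG_n'$. This set is convex and contains $\ts$. By \eqref{eq:tails}, $\max_{i\le m}|\tau u_i^\top Z|\le C\sqrt{p/m}$. Since $m\Lambda^2\le n$, it follows that
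\[
|X_i^\top(\theta-a)|\vee|X_i'^\top(\theta-a)|\le h:=C\sqrt{p/m}\qquad\text{for }\theta\in E,\ i\le m .
\]

Write $f=\cT_af+R_{[m],a}-R'_{[m],a}$. By \eqref{eq:tails}, no derivative in the message is truncated. The two messages agree, so $\|\nabla^2\cT_af\|\le Cp^kn^{-3k}$ on $E$. Apply Lemma~\ref{lem:remainder} to each remainder separately. The centering terms cancel, and we get $\|\nabla^2f\|\le Ch^{k-1}\sqrt{mp\Lambda}$ on $E$. Integrating along segments from $\ts$ and using \eqref{eq:mrange},
\[
\sup_{\theta\in E}\|\nabla f(\theta)-\nabla f(\ts)\|\le C\sqrt{mp}\Big(\frac pm\Big)^{k/2}\Lambda\sqrt{\frac mn}\le\frac{C\Delta}{\sqrt\Lambda}.
\]
With $v=\nabla f(\ts)/\|\nabla f(\ts)\|$, \eqref{eq:gap} therefore gives $\langle v,\nabla f\rangle\ge\Delta$ on $E$.

Both potentials have Hessian at most $Cn\bI_p$ on $\bbR^p$. Let $d=1-\int_E\pi_n\wedge\pi_n'$. Lemmas~\ref{lem:separation} and \ref{lem:local}(b) give
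\begin{equation}\label{eq:three}
1-d\le e^{-c\Delta^2/n},\qquad(1-d)\Delta\le Cd\sqrt{n\log(e/d)},\qquad d\le d_V(\pi_n,\pi_n')+2n^{-10k}.
\end{equation}

\medskip\noindent\textbf{Step 4: one output cannot fit both posteriors.}
Let $\varepsilon=\Lambda^{-k}\epsilon_k(mp,n)$. Then $\Delta=c\sqrt n\,\Lambda^{k/2}\varepsilon$ and $\varepsilon\ge n^{-k}$. Since $mp\le2S\Lambda$, we also have $\varepsilon\ge\Lambda^{-2k}\epsilon_k(S,n)$. By passing to subsequences, we may treat two cases separately.

Suppose first that $\varepsilon\le1/4$. If \eqref{eq:three} holds and $d_V(\pi_n,\pi_n')<2\varepsilon$, then $d\le3\varepsilon\le3/4$. The function $d\mapsto d\sqrt{\log(e/d)}$ is increasing on $(0,1]$, so $\Delta\le C\varepsilon\sqrt{n\Lambda}$. This is impossible for large $n$, because $k\ge2$. Hence (a) and the triangle inequality give
\[
\bbE\Big[\bbP\big(d_V(Q_n,\pi_n)<\varepsilon\mid\cH^+\big)^2\Big]\le\bbP\big(d_V(\pi_n,\pi_n')<2\varepsilon\big)\to0 .
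\]
Thus $d_V(Q_n,\pi_n)\ge\varepsilon$ with probability tending to one.

Suppose next that $\varepsilon>1/4$. Then $\Delta^2/n\to\infty$, and \eqref{eq:three} gives $\bbE\int\pi_n\wedge\pi_n'\to0$. Let $\varphi$ be the density of the absolutely continuous part of $Q_n$. On $\{\varphi>0\}$, put $s=1\wedge(\pi_n/\varphi)$ and $s'=1\wedge(\pi_n'/\varphi)$. Then $1-d_V(Q_n,\pi_n)=\int\varphi s$ and $\varphi ss'\le\pi_n\wedge\pi_n'$. By the Cauchy--Schwarz inequality and (a),
\[
\Big(\bbE\int\varphi s\Big)^2\le\bbE\int\varphi\,\big(\bbE[s\mid\cH^+]\big)^2=\bbE\int\varphi ss'\le\bbE\int\pi_n\wedge\pi_n'\to0 .
\]
So $d_V(Q_n,\pi_n)\to1$ in probability.

This proves the claim for random $\ts$. The claim for a fixed $\ts$ follows by averaging, since $\bbP(\|\ts\|\le2)\to1$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
Take $k=2$, so that $\epsilon_2(S,n)=p^2/\sqrt{Sn}$.

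(i) Let $S=S_\star\Lambda^{11}$. If $S_\star=np$, then $n\le2m$. Otherwise $\Lambda^5\epsilon_2(S,n)=\Lambda^{-1/2}$. In both cases Theorem~\ref{thm:upper} gives the claim. For $S=S_\star/\Lambda^8$, condition \eqref{eq:range} holds and $\Lambda^{-4}\epsilon_2(S,n)\ge1$, so Theorem~\ref{thm:lower} applies.

(ii) If $t>2m$, then $t\ge S/(p\Lambda^2)$, and hence $\Lambda^5\epsilon_2(S,t)\le\Lambda^6p^{5/2}/S=1/\Lambda$. The negative statement is a case of (i).

(iii) Apply Theorem~\ref{thm:lower} with $S=p^2\Lambda^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Take $k=2$, and split $[n]$ into consecutive halves $J_1,J_2$. In the first pass, compute the expansion points of (Alg) separately on each half, with $m=\lceil p\Lambda^4\rceil$. Let $a^{(i)}$ be the last point computed from the half other than $J_i$. It is independent of the data in $J_i$, and $\|a^{(i)}-\ts\|\le C\sqrt{p\Lambda/n}$ w.o.p. by \eqref{eq:anchors}.

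Let $\bar b(\theta)=\bbE\,b(X_1^\top\theta)$, which is a known function. In the second pass, accumulate the polynomials $\cT_{a^{(i)}}L_{J_i}$. Replace each $L_{J_i}$ in $U_n$ by
\[
\cT_{a^{(i)}}L_{J_i}+|J_i|\,(\bar b-\cT_{a^{(i)}}\bar b).
\]
Report the resulting law, restricted to the ball of radius $\Lambda\sqrt{p/n}$ around $a^{(1)}$. With the rounding of (Alg), this takes $O(p^2\Lambda^5)$ bits.

The error in the potential is the sum over $i$ of $R_{J_i,a^{(i)}}$ minus its expectation given $a^{(i)}$. Apply Lemma~\ref{lem:remainder} with $h=C\Lambda\sqrt{p/n}$. For each fixed $\theta$ within $O(\sqrt{p\Lambda/n})$ of $\ts$, a fresh covariate satisfies $|X^\top(\theta-a^{(i)})|>h$ with probability at most $n^{-10}$, if $C$ is large. By Cauchy--Schwarz, the clipping in that lemma then changes $\mu_1(\theta)$ by at most $Cn^{-5}$. So on $\cG_n$ the gradient error is at most
\[
Ch^2\sqrt{np\Lambda}\le C\Lambda^{5/2}p^{3/2}/\sqrt n .
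\]
By Lemma~\ref{lem:uniform}, the Hessian error on $\Theta_1$ is at most $C\sqrt{np\Lambda}=o(n)$. Steps 4 and 5 of the proof of Theorem~\ref{thm:upper} now give $d_V(Q,\pi_n)\le C\Lambda^{5/2}p^{3/2}/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marginals}]
The case $t\le2m$ is immediate. For $t>2m$, the event constructed in the proof of Theorem~\ref{thm:upper} gives $d_W(\Pi_t,\pi_t)\le p/t$ and $\nabla^2U_t\preceq Ct\bI_p$. By the second bound, the integral of $e^{-U_t}$ over any line through $\theta$ is at least $c\,t^{-1/2}e^{-U_t(\theta)}$. Every coordinate marginal of $\pi_t$ therefore has density at most $C\sqrt t$. Apply Markov's inequality to each coordinate of an optimal coupling. For every $\delta>0$, the average in the statement is at most $C\sqrt t\,\delta+p/(t^2\delta^2)$. Take $\delta=t^{-1/2}(p/t)^{1/3}$.
\end{proof}

\section{Technical lemmas}

The first lemma collects known inequalities: Pinsker's inequality, the transport inequality of \citet{talagrand} and \citet{otto}, and the logarithmic Sobolev inequality of \citet{bakry}. See \citet{bobkov} for measures on convex sets. Optimal couplings can be chosen measurably in the marginals \citep[Corollary 5.22]{villani}, which justifies their conditional use above.

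\begin{lemma}\label{lem:lsi}
Let $Q\propto e^{-U}$ on a convex set with nonempty interior in a Euclidean space, and suppose that $\nabla^2U\succeq\lambda\bI$ there, with $\lambda>0$. Then every probability measure $P$ satisfies
\[
2d_V(P,Q)^2\vee\frac\lambda2d_W(P,Q)^2\le\KL(P\|Q).
\]
If $\rmd P/\rmd Q$ is positive and smooth, then $\KL(P\|Q)\le(2\lambda)^{-1}\int\|\nabla\log(\rmd P/\rmd Q)\|^2\,\rmd P$.
\end{lemma}

\begin{lemma}[Uniform deviations]\label{lem:uniform}
Assume (A1). Let $\phi:\bbR^p\times\bbR\to[-B,B]$ be measurable and $BN$-Lipschitz in its second argument. Put $\phi_s(\theta)=\phi(X_s,X_s^\top\theta)$. For each $J\subset[N]$, w.o.p.,
\begin{align*}
\sup_{\theta\in\Theta_1}\Big\|\sum_{s\in J}\big\{\phi_s(\theta)X_s-\bbE\phi_s(\theta)X_s\big\}\Big\|&\le CB\sqrt{|J|p\Lambda},\\
\sup_{\theta\in\Theta_1}\Big\|\sum_{s\in J}\big\{\phi_s(\theta)X_sX_s^\top-\bbE\phi_s(\theta)X_sX_s^\top\big\}\Big\|&\le CB\big(\sqrt{|J|p\Lambda}+p\Lambda\big).
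\end{align*}
\end{lemma}

\begin{proof}
Fix $\theta$ and a unit vector $u$. The variable $\phi_s(\theta)u^\top X_s$ has sub-Gaussian norm at most $CB$, and $\phi_s(\theta)(u^\top X_s)^2$ has sub-exponential norm at most $CB$. By the Hoeffding and Bernstein inequalities \citep[Chapter 2]{vershynin}, their centered sums are at most $CB\sqrt{|J|z}$ and $CB(\sqrt{|J|z}+z)$ in absolute value, with probability at least $1-4e^{-z}$.

Take a union bound over an $N^{-5}$-net of $\Theta_1$ and a $1/4$-net of the unit sphere. There are at most $e^{Cp\Lambda}$ pairs, so $z=C'p\Lambda$ proves both bounds for $\theta$ in the net. By \eqref{eq:tails} and $\bbE\|X_1\|^3\le Cp^{3/2}$, moving $\theta$ by $N^{-5}$ changes either sum by at most $CB$.
\end{proof}

\begin{lemma}[Localization]\label{lem:local}
Assume (A0), (A1) and $\|\ts\|\le K$.
\begin{enumerate}
\item[(a)] If $J\subset[N]$ and $|J|=t\ge p\Lambda^2$, then w.o.p.
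\[
\sum_{s\in J}X_sX_s^\top\preceq Ct\bI_p,\qquad\nabla^2L_J\succeq ct\bI_p\ \text{on }\Theta_1,\qquad\|\nabla L_J(\ts)\|\le C\sqrt{tp\Lambda}.
\]
\item[(b)] If $p\Lambda^3\le t\le N$, then w.o.p. $\int_{\cG_t^c}(1+\|\theta-\ts\|^2)\,\rmd\pi_t\le N^{-10k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\theta\in\Theta_1$, a unit vector $u$ and a large constant $T$, (A1) gives
\[
\bbE\,b''(X_1^\top\theta)(u^\top X_1)^2\ge b''(T)\big\{K^{-1}-C\,\bbP(|X_1^\top\theta|>T)^{1/2}\big\}\ge c .
\]
The matrix bounds follow from Lemma~\ref{lem:uniform} with $\phi=1$ and $\phi=b''$. The gradient is a sum of independent centered sub-Gaussian vectors. Hoeffding's inequality and a net of the sphere give the last bound.

(b) By (a) and (A0), $\|\nabla U_t(\ts)\|\le C\sqrt{tp\Lambda}$ and $\nabla^2U_t\preceq Ct\bI_p$ everywhere. The second bound implies $\int e^{U_t(\ts)-U_t}\ge(c/t)^{p/2}$.

Let $r=\|\theta-\ts\|$ and $r_0=C_1\sqrt{p\Lambda/t}$, which is at most one for large $N$. If $C_1$ is large, strong convexity on $\Theta_1$ gives $U_t(\theta)-U_t(\ts)\ge ctr_0^2$ when $r=r_0$. By convexity, $U_t(\theta)-U_t(\ts)\ge ctr_0r$ for all $r\ge r_0$. We have $1+r^2\le e^r$ and $ctr_0/2\ge1+\sqrt{tp}$, so
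\[
\int_{r>r_0}(1+r^2)e^{U_t(\ts)-U_t}\le e^{-ctr_0^2/2}\int_{\bbR^p}e^{-\sqrt{tp}\,\|z\|}\rmd z\le e^{-cC_1^2p\Lambda/2}(C/t)^{p/2}.
\]
Thus $\int_{r>r_0}(1+r^2)\,\rmd\pi_t\le N^{-20k}$ for large $C_1$. The same bound holds for each posterior $\pi_{t,-s}$ that omits observation $s$.

Let $F_s=\{\theta:|X_s^\top(\theta-\ts)|>C_2\sqrt\Lambda\,r\}$. The measure $\pi_{t,-s}$ is independent of $X_s$, so $\bbE\pi_{t,-s}(F_s)\le2N^{-C_2^2/K^2}$. By Markov's inequality, $\pi_{t,-s}(F_s)\le N^{-20k}$ w.o.p. The set $F_s^c\cap\{r\le1\}$ then has $\pi_{t,-s}$-mass at least $1/2$. On this set $\ell_s\le C\sqrt\Lambda$, by \eqref{eq:tails} with $u=\ts$. Since $\ell_s\ge0$ everywhere,
\[
\frac{\rmd\pi_t}{\rmd\pi_{t,-s}}=\frac{e^{-\ell_s}}{\int e^{-\ell_s}\,\rmd\pi_{t,-s}}\le2e^{C\sqrt\Lambda}\le N .
\]
Therefore $\pi_t(\bigcup_{s\le t}F_s)\le N^{2-20k}$. A point with $r\le r_0$ that lies in no $F_s$ belongs to $\cG_t$, which proves (b).
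\end{proof}

For the next lemma, let $\psi(\eta,z)=b(\eta+z)-\sum_{j=0}^kb^{(j)}(\eta)z^j/j!$. Then
\begin{equation}\label{eq:psi}
R_{J,a}(\theta)=\sum_{s\in J}\psi\big(X_s^\top a,X_s^\top(\theta-a)\big),\qquad|\partial_z^i\psi(\eta,z)|\le C|z|^{k+1-i}\quad(0\le i\le k+1).
\end{equation}
Write $[z]_h$ for the point of $[-h,h]$ closest to $z$.

\begin{lemma}[Taylor remainders]\label{lem:remainder}
Assume (A1). Fix $a\in\bbR^p$ and $h\in[1/N,1]$, and put
\[
\mu_i(\theta)=\bbE\Big[\partial_z^i\psi\big(X_1^\top a,[X_1^\top(\theta-a)]_h\big)X_1^{\otimes i}\Big],\qquad i=1,2 .
\]
For each $J\subset[N]$, w.o.p., every $\theta\in\Theta_1$ with $\max_{s\in J}|X_s^\top(\theta-a)|\le h$ satisfies
\begin{align*}
\big\|\nabla R_{J,a}(\theta)-|J|\mu_1(\theta)\big\|&\le Ch^k\sqrt{|J|p\Lambda},\\
\big\|\nabla^2R_{J,a}(\theta)-|J|\mu_2(\theta)\big\|&\le Ch^{k-1}\big(\sqrt{|J|p\Lambda}+p\Lambda\big).
\end{align*}
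\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:uniform} to $\phi(x,z)=\partial_z^i\psi(x^\top a,[z-x^\top a]_h)$. By \eqref{eq:psi}, this function is bounded by $B=Ch^{k+1-i}$ and has Lipschitz constant at most $B/h\le BN$. At the points $\theta$ in the statement, clipping changes none of the summands.
\end{proof}

The last lemma turns a difference of scores into a lower bound on total variation. Its starting point, that the score of a log-smooth density is sub-Gaussian, is known; see \citet{altschuler} and the references there.

\begin{lemma}[Separation by scores]\label{lem:separation}
Let $\pi\propto e^{-U}$ and $\pi'\propto e^{-U'}$ be densities on $\bbR^p$ whose potentials are twice continuously differentiable, with Hessians at most $\beta\bI_p$. Suppose that $\langle v,\nabla U-\nabla U'\rangle\ge\Delta>0$ on a measurable set $E$, for some unit vector $v$. Then $d=1-\int_E\pi\wedge\pi'$ satisfies
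\[
1-d\le e^{-\Delta^2/(8\beta)},\qquad(1-d)\Delta\le d\sqrt{8\beta\log(1/d)} .
\]
\end{lemma}

\begin{proof}
Let $T=\langle v,\nabla U\rangle$. For real $\lambda$ we have $U(\theta-\lambda v)\le U(\theta)-\lambda T(\theta)+\beta\lambda^2/2$. Translation invariance of Lebesgue measure gives $\int e^{\lambda T}\rmd\pi\le e^{\beta\lambda^2/2}$. In particular, $\int T\,\rmd\pi=0$.

Let $\nu\le\pi$ be a measure of total mass $x$. Applying Jensen's inequality under $\nu/x$ and optimizing over $\lambda$, we obtain
\[
\Big|\int T\,\rmd\nu\Big|\le x\sqrt{2\beta\log(1/x)},
\]
where the right side is read as zero when $x=0$. The same facts hold for $T'=\langle v,\nabla U'\rangle$ and $\pi'$.

Let $\mu$ have density $(\pi\wedge\pi')\mathbf 1_E$. Then
\[
(1-d)\Delta\le\int T\,\rmd\mu-\int T'\,\rmd\mu=\int T'\,\rmd(\pi'-\mu)-\int T\,\rmd(\pi-\mu).
\]
Bounding the middle expression with $x=1-d$ gives the first assertion. Bounding the last expression with $x=d$ gives the second.
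\end{proof}

\end{document}
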